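\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\Synt}{\mathrm{Synt}}
\newcommand{\alp}{\mathrm{alph}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\step}[2]{\smallskip\noindent``#1~$\Rightarrow$~#2'':}

\title{Short proofs for small fragments of first-order logic\\
  over infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent
Diekert and Kufleitner characterized the fragments $\Sigma_2$, $\FO^2$,
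$\FO^2\cap\Sigma_2$, and $\Delta_2$ over finite and infinite words in terms of
algebra, topology, and polynomials. We derive all of these characterizations
from one construction, which surrounds a word by a monomial of bounded degree
and which is automatically unambiguous for monoids in $\DA$. The corresponding
theorems on finite words are not assumed; they are special cases. In
particular, factorization forests are not needed.
\end{abstract}

\section{Introduction}

Over finite words, the small fragments of first-order logic are governed by two
theorems on polynomials. By Arfi~\cite{arfi} and Pin and Weil~\cite{pw}, a
regular language is a polynomial exactly if its ordered syntactic monoid
satisfies $eM_ee\le e$ for all idempotents $e$. By
Sch\"utzenberger~\cite{sch76}, it is an unambiguous polynomial exactly if
equality holds, that is, if the monoid is in $\DA$. The first class is
$\Sigma_2$, see Thomas~\cite{tho82}. The second class is both
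$\Delta_2$~\cite{pw} and $\FO^2$, the latter by Th\'erien and Wilke~\cite{tw}.
A survey is~\cite{dgk}.

Over infinite words, $\FO^2$ and $\Delta_2$ differ. Wilke~\cite{wil} proved that
$\FO^2$ is decidable, and Boja\'nczyk~\cite{boj08} did so for $\Sigma_2$.
Diekert and Kufleitner~\cite{dk} introduced the alphabetic topology and obtained
the following picture for regular languages of finite and infinite words:
\begin{align*}
 \Sigma_2 &\;=\; (eM_ee\le e)+\text{open}, &
 \FO^2 &\;=\; \DA,\\
 \FO^2\cap\Sigma_2 &\;=\; \DA+\text{open}, &
 \Delta_2 &\;=\; \DA+\text{clopen}.
\end{align*}
Each class also has a description by polynomials. We give a new proof of this
result with all the equivalent conditions stated there. These are
Theorems~4.2, 5.5, 5.8, 5.9, 5.11, and~6.6 in the arXiv version of~\cite{dk}.

The difficult direction is the one from algebra to polynomials. In~\cite{dk} it
starts from the two theorems on finite words. The standard proof of the first of
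them rests on Simon's factorization forest theorem~\cite{simon}; this is the
case in~\cite{pw}, in the more recent proof of Place and Zeitoun~\cite{pz18},
and in the version with successor~\cite{kkl}. The second one has separate
proofs, see~\cite{dgk,pz23}. To preserve unambiguity on infinite words,
\cite{dk} then uses Dickson's Lemma for $\FO^2$, a Ramsey argument and a formula
for the closure of a monomial for $\FO^2\cap\Sigma_2$, and a normalization
procedure with a further Ramsey argument for $\Delta_2$. Later work on these
fragments either builds on~\cite{dk}, as in~\cite{dkl,kw}, or treats the harder
separation problem~\cite{ppz}.

We replace all these ingredients by two short propositions.
\begin{itemize}
\item Cut a finite word at its shortest prefix and at its shortest suffix which
  generate the same ideal as the whole word. What lies between the cuts can be
  replaced by any word over the same letters, and what lies outside is handled
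  by induction. This gives a monomial. For $\DA$ it is unambiguous, because the
  cuts can be recovered from each of its words (Proposition~\ref{prop:finite}).
\item Cut an arbitrary word as soon as the set of monoid elements reachable
  with letters from a given alphabet has stopped shrinking. Since the cut is
  made as early as possible, unambiguity is preserved
  (Proposition~\ref{prop:infinite}). One choice of the alphabet yields $\FO^2$
  and $\FO^2\cap\Sigma_2$, another one yields $\Delta_2$.
\end{itemize}

Both steps have predecessors. Induction on ideals, with cuts at shortest
prefixes and suffixes, goes back to Sch\"utzenberger's theorem on star-free
languages~\cite{sch65}. Similar cuts occur in proofs of the factorization forest
theorem, see~\cite{boj20}, and in the deterministic products
of~\cite{sch76,pz23}. The sets of reachable elements were used by Kufleitner and
Walter~\cite{kw} for Boolean combinations of open sets. What we believe to be
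new is that a single construction proves both theorems on finite words, and the
way it passes to infinite words. The remaining implications are routine, and we
prove them in order to be self-contained. For these we claim no new ideas:
Lemmas~\ref{lem:open}, \ref{lem:strict}, \ref{lem:upol},
and~\ref{lem:closed} and Theorem~\ref{thm:relative} follow the arguments
of~\cite{dk}, Lemma~\ref{lem:game} uses the strategy of~\cite{tw}, and
Lemma~\ref{lem:sigma} is the usual preservation argument for universal formulas.
Only the four textbook facts (F1)--(F4) below are used without proof.

\section{Preliminaries}

\paragraph{Words}
We use the notation of~\cite{dk}. Fix a finite alphabet $\Gamma$. For
$A\subseteq\Gamma$, the set of finite and infinite words over $A$ is $A^\infty$.
The empty word is $1$, and $1^\omega=1$. The letters $u,v,w,x,y,z$ stand for
finite words, and Greek letters stand for words in $\Gamma^\infty$. Prefixes are
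finite. The set of letters occurring in $\alpha$ is $\alp(\alpha)$, the set of
those occurring infinitely often is $\im(\alpha)$, and
$A^{\im}=\{\alpha\mid\im(\alpha)=A\}$.

\paragraph{Logic and regular sets}
Formulas are built from the atoms $\lambda(x)=a$ and $x<y$, and they are
interpreted in $\Gamma^\infty$. The fragment $\FO^2$ allows two variable names.
The fragment $\Sigma_2$ consists of the sentences
$\exists x_1\cdots\exists x_k\forall y_1\cdots\forall y_\ell\,\psi$ with $\psi$
quantifier-free, and of their finite disjunctions. (Allowing disjunctions
matters only for the empty word.) Their negations form $\Pi_2$. We identify
fragments with language classes and put $\Delta_2=\Sigma_2\cap\Pi_2$. The
following facts can be found in~\cite{pp} and~\cite{imm}, respectively.
\begin{description}
\item[(F1)] First-order definable languages are regular.
\item[(F2)] Two words satisfy the same $\FO^2$-sentences of quantifier depth at
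  most $n$ if Duplicator wins the $n$-round game with two pairs of pebbles on
  them.
\end{description}

\paragraph{Recognizability by finite monoids}
Throughout, $h:\Gamma^*\to M$ is a surjective homomorphism onto a finite monoid
with a partial order $\le$ that is compatible with multiplication. We write
$[s]=h^{-1}(s)$. An element $t$ is a \emph{factor} of $s$ if $s\in MtM$, and
$s\gR t$ means $sM=tM$. The factors of an idempotent $e$ generate a submonoid
$M_e$. The idempotent is \emph{locally top} if $ese\le e$ for all $s\in M_e$. We
have $M\in\DA$ if $ese=e$ for all idempotents $e$ and all $s\in M_e$.

Every $z\in[e]$ satisfies $h(\alp(z)^*)\subseteq M_e$. We call $z\in[e]$
\emph{full} if equality holds. Full words exist: for each factor $s$ of $e$ take
a word in $[e]$ having a factor in $[s]$, and concatenate these words.

A pair $(s,e)$ is \emph{linked} if $se=s$ and $e^2=e$. A language $L$ is
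\emph{weakly recognized} by $h$ if it is a union of sets $[s][e]^\omega$ with
$(s,e)$ linked. It is \emph{strongly recognized} if each such set is contained
in $L$ or disjoint from $L$. It is \emph{downward closed} for $h$ if
$[s][e]^\omega\subseteq L$ and $t\le s$ imply $[t][e]^\omega\subseteq L$, for
all $s,t,e\in M$.

The syntactic preorder is defined by $u\le_L v$ if for all $x,y,z$ we have
\[
 xvyz^\omega\in L\Rightarrow xuyz^\omega\in L
 \qquad\text{and}\qquad
 x(vy)^\omega\in L\Rightarrow x(uy)^\omega\in L .
\]
The associated congruence $\equiv_L$ gives the syntactic homomorphism
$h_L:\Gamma^*\to\Synt(L)$ onto an ordered monoid. The complement of $L$ has the
same monoid with the reverse order. For the next two facts see~\cite{arnold,pp}.
\begin{description}
\item[(F3)] Every $\alpha\in\Gamma^\infty$ has a \emph{Ramsey factorization}
  $\alpha=uz_1z_2\cdots$ with $u\in[s]$, $z_i\in[e]$, and
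  $\alp(z_i)=\im(\alpha)$ for all $i$, where $(s,e)$ is linked. (For finite
  $\alpha$, all $z_i$ are empty.)
\item[(F4)] If $L$ is regular, then $\Synt(L)$ is finite and $h_L$ strongly
  recognizes $L$.
\end{description}
By (F3), strong recognition implies weak recognition. Most of the time, we need
only the following property. We say that $h$ \emph{respects} $L$ if
\[
 u\gamma\in L \ \text{ and }\ h(v)\le h(u)
 \quad\Longrightarrow\quad v\gamma\in L .
\]

\begin{lemma}\label{lem:respect}
If $L$ is weakly recognized by $h$ and downward closed for $h$, then $h$
respects $L$. If $L$ is regular, then $h_L$ respects $L$, and $L$ is downward
closed for $h_L$.
\end{lemma}

\begin{proof}
Let $u\gamma\in L$ and $h(v)\le h(u)$. In the first case,
$u\gamma\in[s][e]^\omega\subseteq L$ for a linked pair $(s,e)$. Since $se=s$, we
can write $\gamma=w\gamma'$ with $uw\in[s]$ and $\gamma'\in[e]^\omega$. Then
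$h(vw)\le s$, and hence $v\gamma\in[h(vw)][e]^\omega\subseteq L$.

For $h=h_L$, take a Ramsey factorization $\gamma=wz_1z_2\cdots$. By (F4) we have
$uwz_1^\omega\in L$. Hence $vwz_1^\omega\in L$, and (F4) gives $v\gamma\in L$.
Downward closure is a special case.
\end{proof}

Whenever $M\in\DA$, we replace the order of $M$ by equality. Then all
idempotents are locally top, and $h$ respects every language that it weakly
recognizes.

\paragraph{Arrow languages}
For $W\subseteq\Gamma^*$, the \emph{arrow language} $\overrightarrow{W}$
contains $\alpha$ if each prefix of $\alpha$ extends to a prefix of $\alpha$
which is in $W$. Its finite words are those of $W$. Therefore, $L$ and its
complement are both arrow languages if and only if
\begin{equation}\label{eq:arrow}
 \text{for every $\alpha$, all sufficiently long prefixes $w$ of $\alpha$
 satisfy }\ w\in L\Leftrightarrow\alpha\in L .
\end{equation}
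Here and below, a finite word counts as a sufficiently long prefix of itself.

\section{The alphabetic topology and polynomials}

The sets $wA^\infty$ form a basis of the \emph{alphabetic topology}, and the
sets $wA^\infty\cap A^{\im}$ form a basis of the \emph{strict alphabetic
topology}. Topological terms refer to the former unless we say otherwise. In
both topologies, we get a neighborhood base of $\alpha$ by taking
$A=\im(\alpha)$ and letting $w$ range over the sufficiently long prefixes of
$\alpha$.

A \emph{monomial} of \emph{degree} $k$ is an expression
$A_1^*a_1\cdots A_k^*a_kA_{k+1}^\infty$, or the language it denotes. We refer to
the $a_i$ as its \emph{markers}. With $A_{k+1}^*$ in place of $A_{k+1}^\infty$
we speak of a \emph{finitary monomial}. Either is \emph{unambiguous} if each of
its words has only one factorization according to the expression. An
\emph{(unambiguous) polynomial} is a finite union of (unambiguous) monomials.
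Polynomials are open. Note that a union of monomials of bounded degree is
always a finite union.

The next lemma is the algebraic core of the paper.

\begin{lemma}\label{lem:replace}
Let all idempotents of $M$ be locally top, and let $s=ptq$ with $p,q\in MsM$.
If $t'$ is a product of factors of $t$, then $pt'q\le s$.
\end{lemma}

\begin{proof}
Choose $n\ge1$ such that all $n$-th powers in $M$ are idempotent. Write
$p=\ell sr=\ell\,p\,(tqr)$. Iterating gives $p=\ell^npe$ for the idempotent
$e=(tqr)^n$, and therefore $p=pe$. Symmetrically, $q=\ell'sr'$ gives
$q=(\ell'pt)^nq$, and therefore $q=mptq$ for some $m\in M$. Now
$e\in tqM\subseteq tmpM$. So $t$, $m$, and $p$ are factors of $e$, and
$t'mp\in M_e$. We conclude
\[
 pt'q \;=\; pt'\,mptq \;=\; p\,(e\,t'mp\,e)\,tq \;\le\; petq \;=\; s .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:finite}
Let all idempotents of $M$ be locally top. Every $w\in\Gamma^*$ lies in a
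finitary monomial $P(w)$ of degree at most $2^{|M|}-2$ such that
$h(w')\le h(w)$ for all $w'\in P(w)$. If the order of $M$ is equality, then
$P(w)$ is unambiguous.
\end{proposition}

\begin{proof}
Let $s=h(w)$. We use induction on $d=|M\setminus MsM|<|M|$, and we bound the
degree by $2^{d+1}-2$. Call a word $x$ \emph{heavy} if $h(x)\in MsM$, and
\emph{light} otherwise. The word $w$ is heavy, and so is every word with a heavy
factor. A light factor of $w$ generates a strictly larger ideal than $w$, so the
induction hypothesis applies to it.

If the empty word is heavy, then $P(w)=\alp(w)^*$ works by
Lemma~\ref{lem:replace} with $p=q=1$. Otherwise write $w=uax$, where $ua$ is the
shortest heavy prefix and $a$ is a letter. If $x$ is light, put
\[
 P(w)=P(u)\,a\,P(x).
\]
If $x$ is heavy, write $x=ybv$, where $bv$ is the shortest heavy suffix and $b$
is a letter, and put
\[
 P(w)=P(u)\,a\,\alp(y)^*\,b\,P(v).
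\]
In both cases $w\in P(w)$, and the degree is at most $2(2^d-2)+2=2^{d+1}-2$. The
inequality is clear in the first case. In the second case, let $u'\in P(u)$,
$y'\in\alp(y)^*$, and $v'\in P(v)$. By induction and Lemma~\ref{lem:replace},
\[
 h(u'ay'bv')\;\le\; h(ua)\,h(y')\,h(bv)\;\le\; s .
\]

Now let the order be equality. Every $u'\in P(u)$ has $h(u')=h(u)$, so $u'$ is
light and $u'a$ is heavy. Hence, in any factorization of a word of $P(w)$, the
marker $a$ is the last letter of the shortest heavy prefix. Likewise, the marker
$b$ is the first letter of the shortest heavy suffix. The other markers are
then determined by induction.
\end{proof}

\begin{example}
Let $\Gamma=\{a,b,c\}$, let $h$ be the syntactic homomorphism of
$\Gamma^*ab\,\Gamma^\infty$, and let $w=cab\,cc\,aba$. The heavy words are those
with a factor $ab$, and we obtain $P(w)=P(ca)\,b\,c^*a\,P(ba)$.
\end{example}

In order to append an infinite tail, we turn the last letter into a marker. Put
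\[
 X(1)=\{1\}
 \qquad\text{and}\qquad
 X(wa)=P(w)\,a \quad\text{for } a\in\Gamma .
\]
Then $u\in X(u)$, all $v\in X(u)$ satisfy $h(v)\le h(u)$, and $X(u)A^\infty$ is
a monomial of degree less than $2^{|M|}$ for every $A\subseteq\Gamma$. It
remains to choose $u$ such that this monomial is unambiguous.

\begin{proposition}\label{prop:infinite}
Let $M\in\DA$, let $\alpha\in\Gamma^\infty$, and let
$\im(\alpha)\subseteq C\subseteq\Gamma$. There are a factorization
$\alpha=u\gamma$ and a word $z\in C^*$ such that, for $B=\alp(z)$:
\begin{enumerate}
\item[(a)] $\gamma\in B^\infty$. In particular, $B=C$ if $C=\im(\alpha)$.
\item[(b)] $h(vxz)=h(u)$ for all $v\in X(u)$ and all $x\in B^*$.
\item[(c)] $X(u)\cap X(u)C^+=\emptyset$, and the monomial $X(u)B^\infty$ is
  unambiguous.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the factorizations $\alpha=u\gamma$ with $\gamma\in C^\infty$. As $u$
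gets longer, the finite set $h(uC^*)$ can only shrink. Let $S$ be its final
value, and fix the factorization with the \emph{shortest} $u$ such that
$h(uC^*)=S$.

Let $x_0$ be a prefix of $\gamma$ with $\alp(x_0)=\alp(\gamma)$. Since
$h(u)\in S=h(ux_0C^*)$, we have $h(ux_0y_0)=h(u)$ for some $y_0\in C^*$. Let $z$
be a positive power of $x_0y_0$ such that $e=h(z)$ is idempotent. Then (a)
holds. Moreover $h(v)=h(u)=h(u)e$ for $v\in X(u)$, and (b) follows from
$h(vxz)=h(u)\,e\,h(x)\,e=h(u)$.

For $u=1$, (c) is trivial. Let $u=wa$, and suppose that $X(u)=P(w)a$ meets
$X(u)C^+$. Then $a\in C$, and $vx\in P(w)$ for some $v\in X(u)$ and $x\in C^*$.
Thus $h(w)=h(ux)$, which gives $h(wC^*)\subseteq S$. The factorization
$\alpha=w\,(a\gamma)$ now contradicts the choice of $u$. Hence
$X(u)\cap X(u)C^+=\emptyset$. As $B\subseteq C$, every word has at most one
factorization $v\beta$ with $v\in X(u)$ and $\beta\in B^\infty$. Since $P(w)$ is
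unambiguous, so is $X(u)B^\infty$.
\end{proof}

We close the section with the algebraic form of openness.

\begin{lemma}\label{lem:open}
A regular language $L$ is open if and only if $M=\Synt(L)$ satisfies
\begin{equation}\label{eq:open}
 [s][e]^\omega\subseteq L\ \Rightarrow\ [st][f]^\omega\subseteq L
 \quad\text{for all linked pairs $(s,e)$, $(t,f)$ with $t,f\in M_e$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be open and $[s][e]^\omega\subseteq L$. Take $u\in[s]$ and a full word
$z\in[e]$. Since $uz^\omega\in L$, we have $uz^n\alp(z)^\infty\subseteq L$ for
some $n$. This set meets $[st][f]^\omega$ because $z$ is full, and (F4) gives
$[st][f]^\omega\subseteq L$.

Conversely, let $\alpha=uz_1z_2\cdots\in L$ be a Ramsey factorization with pair
$(s,e)$, and let $A=\im(\alpha)$. Then $[s][e]^\omega\subseteq L$ and
$h_L(A^*)\subseteq M_e$. By (F3), each word of $A^\infty$ lies in
$[t][f]^\omega$ for a linked pair with $t,f\in M_e$. So \eqref{eq:open} yields
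$\alpha\in uA^\infty\subseteq L$.
\end{proof}

\section{The fragment $\Sigma_2$}

\begin{lemma}\label{lem:sigma}
Let $L\in\Sigma_2$. Then $L$ is open. Moreover, for all sufficiently large $n$
we have $z^nvz^n\le_L z^n$ for all $z\in\Gamma^*$ and $v\in\alp(z)^*$.
\end{lemma}

\begin{proof}
Let $k$ and $\ell\ge1$ bound the lengths of the existential and the universal
blocks in a sentence for $L$. Given $\alpha\in L$, fix at most $k$ witnesses for
the existential variables. Suppose that we replace any number of disjoint
witness-free factors $\sigma$ of $\alpha$ by words $\tau$, such that each
scattered subword of $\tau$ of length at most $\ell$ is also one of $\sigma$.
The new word is again in $L$. Indeed, any $\ell$ of its positions can be mapped
to $\alpha$ preserving their labels, their order, and their order relative to
the witnesses.

Let $A=\im(\alpha)$. A witness-free suffix $\sigma\in A^\infty$ has all words of
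$A^*$ as scattered subwords, so it can be replaced by any $\tau\in A^\infty$.
Thus $L$ is open.

Let $n\ge(k+1)\ell$, and let $\alpha\in L$ be of the form $xz^nyw^\omega$ or
$x(z^ny)^\omega$. Each displayed occurrence of $z^n$ can be written as
$z^iz^\ell z^j$ with a witness-free middle factor. Replace that factor by
$z^{n-i}vz^{n-j}\in\alp(z)^*$. This turns $z^n$ into $z^nvz^n$.
\end{proof}

\begin{theorem}\label{thm:sigma}
For a regular language $L\subseteq\Gamma^\infty$, the following are equivalent:
\begin{enumerate}
\item $L\in\Sigma_2$.
\item $L$ is a polynomial.
\item $L$ is open, and the idempotents of $\Synt(L)$ are locally top.
\item $\Synt(L)$ satisfies \eqref{eq:open}, and its idempotents are locally top.
\item $L$ is open, and $L$ is weakly recognized by and downward closed for some
  $h:\Gamma^*\to M$ such that the idempotents of $M$ are locally top.
\end{enumerate}
\end{theorem}

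\begin{proof}
Conditions 3 and 4 are equivalent by Lemma~\ref{lem:open}.

\step{1}{3} Apply Lemma~\ref{lem:sigma} to a full word $z$ for each idempotent.

\step{3}{5} Take $h=h_L$, and use (F4) and Lemma~\ref{lem:respect}.

\step{5}{2} Every $\alpha\in L$ satisfies $\alpha\in uA^\infty\subseteq L$ for
some $u$ and $A$. Since $h$ respects $L$, we obtain
$\alpha\in X(u)A^\infty\subseteq L$. These monomials have bounded degree.

\step{2}{1} Quantify the positions of the markers existentially, and check the
remaining labels with one universal quantifier.
\end{proof}

\section{Two variable first-order logic}

\subsection{The fragment $\FO^2$ and the strict alphabetic topology}

Three lemmas provide the implications that do not construct polynomials.

\begin{lemma}\label{lem:game}
If $L\in\FO^2$, then $\Synt(L)\in\DA$.
\end{lemma}

\begin{proof}
Let $n$ be the quantifier depth of a sentence for $L$. Since we can choose $z$
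full, it suffices to show $z^nvz^n\equiv_Lz^nz^n$ for $v\in\alp(z)^*$. We use
(F2) for the words $xz^nvz^nyw^\omega$ and $xz^nz^nyw^\omega$, and for the words
$x(z^nvz^ny)^\omega$ and $x(z^nz^ny)^\omega$.

For $0\le m\le n$, an \emph{$m$-zone} is the central part $z^mvz^m$ or $z^mz^m$
of a displayed factor $z^nvz^n$ or $z^nz^n$. The $m$-zones of the two words
correspond to each other, and so do the positions outside the $m$-zones. Two
positions, one in each word, are \emph{$m$-close} if they have the same label
and either lie in corresponding $m$-zones or are corresponding positions outside
the $m$-zones. This implies that they are $(m+1)$-close, provided $m<n$.

Duplicator keeps all pairs of pebbles $m$-close after $m$ rounds. Let $m<n$, let
$(i,j)$ be the pair which stays on the board, and let Spoiler play $i'$ in the
word containing $i$. If $i'=i$, she answers $j$. Otherwise, if $i'$ is outside
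the $m$-zones, she answers with the corresponding position. If $i'$ is in an
$m$-zone, she picks a position with the same label in a copy of $z$ adjacent to
the corresponding $m$-zone: the right one if $i'>i$, and the left one if $i'<i$.
(If there is no pair $(i,j)$, either copy will do.) In all cases the order of
the pebbles is preserved, and the new pair is $(m+1)$-close.
\end{proof}

\begin{lemma}\label{lem:strict}
If $h:\Gamma^*\to M\in\DA$ strongly recognizes $L$, then $L$ is clopen in the
strict alphabetic topology.
\end{lemma}

\begin{proof}
Let $\alpha=uz_1z_2\cdots$ be a Ramsey factorization with pair $(s,e)$, and let
$A=\im(\alpha)$. Consider any $\beta=u\gamma\in uA^\infty\cap A^{\im}$, and a
Ramsey factorization $\gamma=vy_1y_2\cdots$ with pair $(t,f)$. The words $z=z_1$
and $y=y_1$ both have the alphabet $A$, and $v\in A^*$. Hence $fef=f$, $efe=e$,
and $stfe=s\,(etfe)=s$. It follows that
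\[
 uv\,(yzzy)^\omega\;=\;uvyz\,(zyyz)^\omega
 \;\in\;[st][f]^\omega\cap[s][e]^\omega .
\]
Since $\beta\in[st][f]^\omega$ and $\alpha\in[s][e]^\omega$, strong recognition
gives $\beta\in L\Leftrightarrow\alpha\in L$.
\end{proof}

\begin{lemma}\label{lem:upol}
The sets $A^{\im}$ and the unambiguous monomials are in $\FO^2$.
\end{lemma}

\begin{proof}
A letter $a$ occurs infinitely often if and only if it occurs and
$\forall x\exists y\,(x<y\wedge\lambda(y)=a)$ holds. This takes care of
$A^{\im}$.

Let $Q=A_1^*a_1\cdots A_k^*a_kA_{k+1}^\infty$ be unambiguous. We use induction
on $k$, the case $k=0$ being clear. For $k\ge1$, some marker $c=a_i$ is not in
$A_1\cap A_{k+1}$, since otherwise $(a_1\cdots a_k)^2$ has two factorizations.
If $c\notin A_1$, we cut each word of $Q$ at its first $c$. Otherwise
$c\notin A_{k+1}$, and we cut at the last $c$. The cut falls either on a marker
$a_j=c$, or into a factor $A_j^*$ with $c\in A_j$ and $2\le j\le k$. Put
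$Q'=A_1^*a_1\cdots a_{j-1}A_j^\infty$, and let $Q''$ be
\[
 A_{j+1}^*a_{j+1}\cdots a_kA_{k+1}^\infty
 \qquad\text{or}\qquad
 A_j^*a_j\cdots a_kA_{k+1}^\infty ,
\]
respectively. Then $Q$ is the union, over these finitely many cases, of the sets
of words $wc\beta$ such that $w\in Q'$, $\beta\in Q''$, and the displayed $c$ is
the first (resp.\ last) one.

The monomials $Q'$ and $Q''$ have degree less than $k$. They are unambiguous: if
one of them has a word with two factorizations, then it has a finite such word,
and adding the missing markers gives such a word in $Q$. By induction, both are
defined by $\FO^2$-sentences. Relativize these sentences to the positions left
and right of the cut. For the first $c$, these positions $x$ are given by
$\forall y\,(\lambda(y)=c\Rightarrow x<y)$ and by
$\exists y\,(\lambda(y)=c\wedge y<x)$, and for the last $c$ by the mirrored
formulas. So two variables suffice. Finally, add the condition that $c$ occurs,
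and in the case of the last $c$ that it occurs finitely often.
\end{proof}

\begin{theorem}\label{thm:fo2}
For $L\subseteq\Gamma^\infty$, the following are equivalent:
\begin{enumerate}
\item $L\in\FO^2$.
\item $L$ is regular and $\Synt(L)\in\DA$.
\item Some $h:\Gamma^*\to M\in\DA$ strongly recognizes $L$.
\item Some $h:\Gamma^*\to M\in\DA$ weakly recognizes $L$, and $L$ is closed in
  the strict alphabetic topology.
\item $L$ is a finite union of sets $Q\cap A^{\im}$, where
  $Q=A_1^*a_1\cdots A_k^*a_kA^\infty$ is an unambiguous monomial.
\end{enumerate}
\end{theorem}

\begin{proof}
The chain $5\Rightarrow1\Rightarrow2\Rightarrow3\Rightarrow4$ is given by
Lemma~\ref{lem:upol}, by (F1) with Lemma~\ref{lem:game}, by (F4), and by
Lemma~\ref{lem:strict}.

\step{4}{5} Let $\alpha\in L$ and $A=\im(\alpha)$.
Proposition~\ref{prop:infinite} with $C=A$ yields $\alpha=u\gamma$, a word
$z\in A^*$, and an unambiguous monomial $Q=X(u)A^\infty$ of bounded degree which
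contains $\alpha$. It suffices to show $Q\cap A^{\im}\subseteq L$. Let
$\beta\in Q\cap A^{\im}$. Every sufficiently long prefix $w$ of $\beta$ is in
$X(u)A^*$, so $h(wz)=h(u)$ by (b). Since $h$ respects $L$, the word $wz\gamma$
is in $L$. It also lies in $wA^\infty\cap A^{\im}$. Thus every strict
neighborhood of $\beta$ meets $L$, and $\beta\in L$.
\end{proof}

\subsection{The fragments $\FO^2\cap\Sigma_2$ and $\FO^2\cap\Pi_2$}

The same monomials describe interiors.

\begin{theorem}\label{thm:fo2sigma}
For $L\subseteq\Gamma^\infty$, the following are equivalent:
\begin{enumerate}
\item $L\in\FO^2\cap\Sigma_2$.
\item $L\in\FO^2$ and $L$ is open.
\item $L$ is the interior of a language $K\in\FO^2$.
\item $L$ is an unambiguous polynomial.
\end{enumerate}
Dually, $L\in\FO^2\cap\Pi_2$ if and only if $L$ is a closed language in $\FO^2$,
if and only if $L$ is the closure of a language in $\FO^2$.
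\end{theorem}

\begin{proof}
Theorem~\ref{thm:sigma} and Lemma~\ref{lem:upol} give
$4\Rightarrow1\Rightarrow2$, and $2\Rightarrow3$ is trivial.

\step{3}{4} Let $h=h_K$; it maps to a monoid in $\DA$ by Lemma~\ref{lem:game}.
Let $\alpha\in L$, and apply Proposition~\ref{prop:infinite} with
$C=A=\im(\alpha)$. As $\alpha=u\gamma$ is an interior point of $K$, we have
$uxA^\infty\subseteq K$ for some prefix $x\in A^*$ of $\gamma$. In particular,
$uxzA^\infty\subseteq K$. By (b), $h(uxz)=h(u)$. Since $h$ respects $K$, we get
$X(u)A^\infty\subseteq K$. This unambiguous monomial of bounded degree contains
$\alpha$. Being open, it is contained in $L$.

\smallskip\noindent
The dual statement follows by taking complements.
\end{proof}

\subsection{The relation between $\FO^2$ and $\Sigma_2\cap\Pi_2$}

For $A=\emptyset$, the next theorem says that $\FO^2=\Delta_2$ over finite
words.

\begin{theorem}\label{thm:relative}
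Let $L\subseteq\Gamma^\infty$, $A\subseteq\Gamma$, and $K=L\cap A^{\im}$. The
following are equivalent:
\begin{enumerate}
\item $K\in\FO^2$.
\item $K=L_\sigma\cap A^{\im}=L_\pi\cap A^{\im}$ for some
  $L_\sigma\in\FO^2\cap\Sigma_2$ and $L_\pi\in\FO^2\cap\Pi_2$.
\item $K=L_\sigma\cap A^{\im}=L_\pi\cap A^{\im}$ for some
  $L_\sigma\in\Sigma_2$ and $L_\pi\in\Pi_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $2\Rightarrow3$ is trivial.

\step{1}{2} By Theorem~\ref{thm:fo2}, $K$ is the intersection of $A^{\im}$ with
an unambiguous polynomial $L_\sigma$, and $L_\sigma\in\FO^2\cap\Sigma_2$ by
Theorem~\ref{thm:fo2sigma}. The same argument for $A^{\im}\setminus K$ gives the
complement of $L_\pi$.

\step{3}{1} Let $n$ be large and $v\in\alp(z)^*$. By Lemma~\ref{lem:sigma},
$z^nvz^n\le_{L_\sigma}z^n$ and $z^n\le_{L_\pi}z^nvz^n$. Exchanging these two
words does not affect membership in $A^{\im}$, so $z^nvz^n\equiv_Kz^n$. Choosing
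$z$ full shows that the regular language $K$ has $\Synt(K)\in\DA$, and
Theorem~\ref{thm:fo2} applies.
\end{proof}

\section{The fragment $\Delta_2=\Sigma_2\cap\Pi_2$}

Call a monomial $A_1^*a_1\cdots A_k^*a_kA_{k+1}^\infty$ \emph{restricted} if
$\{a_i,\dots,a_k\}\not\subseteq A_i$ for all $1\le i\le k$.

\begin{lemma}\label{lem:closed}
Restricted monomials are closed.
\end{lemma}

\begin{proof}
Let $\beta$ be in the closure of the restricted monomial
$Q=A_1^*a_1\cdots A_k^*a_kA_{k+1}^\infty$. Finite words are isolated points, so
we may assume $B=\im(\beta)\ne\emptyset$. Write
$\beta\in wv_1\cdots v_{k+1}B^\infty$ with $\alp(v_j)=B$ for all $j$. Then $Q$
contains a word $wv_1\cdots v_{k+1}\gamma$ with $\gamma\in B^\infty$. In a
factorization of this word, some $v_j$ contains no marker. So it lies within the
part belonging to some $A_i$, and $B\subseteq A_i$. The markers $a_i,\dots,a_k$
lie to the right of $v_j$, and thus they are in $B$. This forces $i=k+1$, and
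hence $\beta\in wv_1\cdots v_jB^\infty\subseteq Q$.
\end{proof}

The algebraic condition for $\Delta_2$ is
\begin{equation}\label{eq:R}
 [s][e]^\omega\subseteq L\ \Leftrightarrow\ [t][f]^\omega\subseteq L
 \quad\text{for all linked pairs $(s,e)$, $(t,f)$ with $s\gR t$.}
\end{equation}

\begin{theorem}\label{thm:delta}
For a regular language $L\subseteq\Gamma^\infty$, the following are equivalent:
\begin{enumerate}
\item $L\in\Delta_2$.
\item $L\in\FO^2$ and $L$ is clopen.
\item $\Synt(L)\in\DA$, and $L$ and its complement are arrow languages.
\item $\Synt(L)\in\DA$, and $h_L$ satisfies \eqref{eq:R}.
\item Some $h:\Gamma^*\to M\in\DA$ weakly recognizes $L$ and satisfies
  \eqref{eq:R}.
\item $L$ is a finite union of restricted unambiguous monomials.
\item $L$ is a finite union of closed unambiguous monomials.
\end{enumerate}
\end{theorem}

\begin{proof}
``1~$\Rightarrow$~2'': Theorem~\ref{thm:sigma}, applied to $L$ and to its
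complement, shows that $L$ is clopen and that $\Synt(L)\in\DA$. Now use
Theorem~\ref{thm:fo2}.

\step{2}{3} We have $\Synt(L)\in\DA$ by Lemma~\ref{lem:game}. Each $\alpha$ has
a neighborhood $wA^\infty$ which is contained in $L$ or in its complement. This
neighborhood contains all sufficiently long prefixes of $\alpha$, so
\eqref{eq:arrow} holds.

\step{3}{4} Let $h=h_L$. Let $(s,e)$ be linked, $u\in[s]$, and $z\in[e]$. All
the prefixes $uz^n$ of $uz^\omega$ are in $[s]$. Hence (F4) and \eqref{eq:arrow}
show that $[s][e]^\omega\subseteq L$ if and only if $[s]\subseteq L$. The same
holds for $(t,f)$. If $t=s\,h(x)$ and $s=t\,h(y)$, then the prefixes $u(xy)^n$
and $u(xy)^nx$ of $u(xy)^\omega$ are in $[s]$ and $[t]$, respectively. By
\eqref{eq:arrow} again, $[s]\subseteq L$ if and only if $[t]\subseteq L$.

\step{4}{5} This is (F4).

\step{5}{6} Let $\alpha\in[s][e]^\omega\subseteq L$ with $(s,e)$ linked. Apply
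Proposition~\ref{prop:infinite} with $C=\Gamma$. It yields an unambiguous
monomial $Q=X(u)B^\infty$ of bounded degree which contains $\alpha$. Write
$X(u)=A_1^*a_1\cdots A_k^*a_k$. If $\{a_i,\dots,a_k\}\subseteq A_i$, then $X(u)$
contains both $a_1\cdots a_k$ and $a_1\cdots a_k\,a_i\cdots a_k$, contrary
to~(c). So $Q$ is restricted.

Let $\beta\in Q$, and let $(t,f)$ be any linked pair with
$\beta\in[t][f]^\omega$. Some prefix of $\beta$ lies in $[t]\cap X(u)B^*$. Hence
$t\in h(u)M$, and $t\,h(z)=h(u)$ by (b). Thus $t\gR h(u)$. Taking
$\beta=\alpha$ shows $s\gR h(u)$ as well. Now \eqref{eq:R} gives $\beta\in L$,
and therefore $Q\subseteq L$.

\step{6}{7} This is Lemma~\ref{lem:closed}.

\step{7}{1} As an unambiguous polynomial, $L$ is in $\FO^2\cap\Sigma_2$. As a
closed language in $\FO^2$, it is in $\Pi_2$. Both statements are part of
Theorem~\ref{thm:fo2sigma}.
\end{proof}

\section{Summary}

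For each of the four fragments, we covered a given word $\alpha\in L$ by a
monomial $X(u)B^\infty$. Table~\ref{tab} lists the choices. In every case, the
degree is less than $2^{|M|}$, independently of the size of the alphabet.
Restricting to languages in $\Gamma^*$ gives the theorems on finite words quoted
in the introduction.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Fragment & Algebra and topology & Choice of $u$ and $B$ & Theorem\\
\midrule
$\Sigma_2$ & $eM_ee\le e$, open &
  $\alpha\in uB^\infty\subseteq L$ & \ref{thm:sigma}\\
$\FO^2$ & weak $\DA$, strictly closed &
  Prop.~\ref{prop:infinite}, $C=\im(\alpha)$ & \ref{thm:fo2}\\
$\FO^2\cap\Sigma_2$ & $\DA$, open &
  Prop.~\ref{prop:infinite}, $C=\im(\alpha)$ & \ref{thm:fo2sigma}\\
$\Delta_2$ & $\DA$, clopen &
  Prop.~\ref{prop:infinite}, $C=\Gamma$ & \ref{thm:delta}\\
\bottomrule
\end{tabular}
\caption{One construction for four fragments. For $\FO^2$, the monomial is
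  intersected with $B^{\im}$.}
\label{tab}
\end{table}

\section{Outlook and open problems}

The proof of Lemma~\ref{lem:replace} applies the inequality $eM_ee\le e$ only
once. It therefore seems likely that the same cuts can replace factorization
forests in other characterizations of polynomial closures, such as those
of~\cite{kkl,pz18}; we have not carried this out. We also leave open how far the
bound $2^{|M|}$ on the degree is from optimal.

\end{document}
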